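\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Short paths through the visible part of a plane self-similar set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F \subset \mathbb{R}^2$ be a self-similar set, not contained in a line, all of whose orthogonal projections are intervals. Falconer and Fraser showed that, under the convex open set condition, the part of $F$ visible from any direction has Hausdorff and box-counting dimension 1. We give a short elementary proof, by showing that any $n$ points visible from a given direction lie on a polygonal path of length $O(\log n)$. The proof uses no separation condition, and it shows that the Assouad dimension is also 1.
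\end{abstract}

\section{Introduction}

A distant observer of an opaque plane set sees at most one point along each line of sight. One might therefore expect the points that are seen to form a one-dimensional set, even when the whole set has larger dimension. To make this precise, let $\theta$ be a unit vector, put $l_\theta=\{r\theta : r\geq 0\}$, and let $\mathrm{proj}_\theta$ be orthogonal projection onto the line through the origin perpendicular to $\theta$.

\begin{defn}
A point $x$ of a compact set $F\subset\mathbb{R}^2$ is \emph{visible} from direction $\theta$ if $x+l_\theta$ contains no other point of $F$. The set of such points is the \emph{visible part} $V_\theta F$.
\end{defn}

We denote Hausdorff, box-counting and Assouad dimension by $\dim_H$, $\dim_B$ and $\dim_A$, see \cite{falconer, fraser}. Since $V_\theta F$ and $F$ have the same image under $\mathrm{proj}_\theta$, Marstrand's projection theorem \cite{marstrand} shows that if $\dim_H F\geq 1$ then $\dim_H V_\theta F\geq 1$ for almost all $\theta$. The visibility conjecture asserted that equality holds for almost all $\theta$. Orponen \cite{orponen} has recently disproved it by constructing a compact set whose visible parts have dimension at least $\frac32$ in every direction. As he notes, the question remains open for general self-similar sets.

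There are positive results for several classes of sets. Quasi-circles and connected self-similar sets without rotations were treated by J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO}, and fractal percolation in \cite{perc}. Falconer and Fraser \cite{FF} allowed arbitrary rotations: they proved that all visible parts of a self-similar set have Hausdorff and box-counting dimension 1 if the convex open set condition holds and every projection is an interval. Their proof counts the visible sets at each level of the construction. It combines an area estimate in thin strips with an induction that runs over all directions and all widths of viewing window, and then applies the outcome to a sequence of auxiliary iterated function systems.

Two later papers obtain Assouad dimension 1 by passing to limits of magnifications. Rossi \cite{rossi} treats self-affine sets with a projection condition and permits overlaps, but his domination hypothesis excludes similarities. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Suomala and Wu \cite{JJSW} use Furstenberg's dimension conservation principle to treat self-similar sets whose projections are countable unions of intervals, assuming a finite rotation group and the weak separation condition. Neither result contains the theorem of \cite{FF}.

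Here we prove that theorem, without its separation hypothesis, from two short lemmas. Think of $\theta$ as pointing upwards. The first lemma says that a visible point cannot rise far above both of two nearby visible points, one on each side of it. The second deduces, by deleting points one at a time, that the path joining $n$ visible points from left to right has length $O(\log n)$. If the points are $\delta$-separated then this path has length at least $(n-1)\delta$, and the theorem follows.

The idea that a piece of $F$ which projects to an interval acts as a screen comes from \cite{FF}, and is also used in \cite{JJSW, rossi}. The nearest earlier relatives of our first lemma that we know of are the one-sided Lipschitz inequalities that Rossi \cite{rossi} obtains on weak tangents. Estimating the length of a path by adding up the costs of its vertices, one at a time, is a familiar device from the travelling salesman problem, see \cite{RSL}. We have not seen the path estimate, or its application to visibility, elsewhere.

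\section{Main results}

Throughout, $\{S_i\}_{i=1}^N$ is an iterated function system (IFS) of contracting similarities of $\mathbb{R}^2$. Its attractor $F$, the \emph{self-similar set}, is the unique non-empty compact set with $F=\bigcup_{i=1}^N S_i(F)$, see \cite{falconer}. The \emph{convex open set condition} of \cite{FF} asks for a non-empty convex open set whose images under the $S_i$ are disjoint subsets of it. We do not assume this, and the sets $S_i(F)$ may overlap in any way.

Let $|E|$ be the diameter of a bounded set $E$, and let $N_\delta(E)$ be the least number of discs of radius $\delta$ that cover $E$. The Assouad dimension of a bounded set $V$ is the infimum of those $s$ for which $N_\delta(E)$ is at most a constant multiple of $(R/\delta)^s$ whenever $0<\delta\leq R$, $E\subseteq V$ and $|E|\leq R$. We have
\begin{equation}
\dim_H V\leq \underline{\dim}_B V\leq \overline{\dim}_B V\leq \dim_A V. \label{dims}
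\end{equation}

\begin{thm}\label{main}
Let $F\subset\mathbb{R}^2$ be a self-similar set, not contained in a line, such that $\mathrm{proj}_\theta F$ is an interval for every $\theta$. Then for every $\theta$
\begin{equation}
\dim_H V_\theta F=\dim_B V_\theta F=\dim_A V_\theta F=1. \label{one}
\end{equation}
Moreover there is a constant $c$, depending only on the IFS, such that
\begin{equation}
N_\delta(E)\leq c\,\frac{R}{\delta}\Big(1+\log\frac{R}{\delta}\Big) \label{cover}
\end{equation}
whenever $0<\delta\leq R$, $E\subseteq V_\theta F$ and $|E|\leq R$.
\end{thm}

This contains \cite[Theorem 2.1]{FF}. Subsets of lines are set aside there too, at the start of the proof. Such a set with interval projections is a point or a segment. A segment is wholly visible from every direction not parallel to it, but shows only an endpoint in the two parallel directions, so the exclusion is necessary.

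Projections preserve connectedness, so we obtain the following.

\begin{cor}\label{conn}
If a plane self-similar set is connected and is not contained in a line, then its visible part from every direction has Hausdorff, box-counting and Assouad dimension $1$.
\end{cor}

For a single direction less is needed. Let $G$ be the subgroup of $O(2)$ generated by the orthogonal parts of the $S_i$.

\begin{thm}\label{single}
Let $F\subset\mathbb{R}^2$ be a self-similar set and let $\theta$ be a direction. Suppose that there is $w>0$ such that, for all $g\in G$, every connected component of $\mathrm{proj}_{g(\theta)}F$ has length at least $w$. Then \eqref{one} and \eqref{cover} hold for this $\theta$, with $c$ depending only on the IFS and $w$.
\end{thm}

The hypothesis holds if $G$ is finite and each $\mathrm{proj}_{g(\theta)}F$ is a finite union of non-degenerate intervals. Thus \cite[Theorem 2.3]{FF} is also true without a separation condition.

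\section{Proofs}

Let $F$ be as in Theorem \ref{main} and let $r_{\min}$ be the least contraction ratio of the $S_i$. The convex hull of $F$ contains a disc, of diameter $w>0$ say. Hence every projection of $F$ is an interval of length at least $w$.

Fix $\theta$ and a unit vector $\theta^\perp$ perpendicular to it. We call $t(x)=x\cdot\theta^\perp$ the \emph{position} of $x$ and $h(x)=x\cdot\theta$ its \emph{height}. Then $V_\theta F$ consists of the highest point of $F$ at each position in $t(F)$. In particular, distinct visible points have distinct positions.

The first lemma is the only place where self-similarity is used.

\begin{lma}\label{spike}
Let $C=|F|/(w\,r_{\min})$. If $u,x,v\in V_\theta F$ and $t(u)<t(x)<t(v)$, then
\[
h(x)\leq \max\{h(u),h(v)\}+C\big(t(v)-t(u)\big).
\]
\end{lma}

\begin{proof}
Choose $i_1,i_2,\ldots$ so that the nested sets $F_0=F$ and $F_k=S_{i_1}\circ\cdots\circ S_{i_k}(F)$ all contain $x$. Each $F_k$ is similar to $F$, with ratio $\rho_k$ say, so $t(F_k)$ is an interval of length at least $w\rho_k$ containing $t(x)$.

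Let $k$ be the largest index for which $t(F_k)$ contains $t(u)$ or $t(v)$; it exists because $u\in F_0$ and the $F_k$ shrink to $x$. The interval $t(F_{k+1})$ contains neither, so it lies between them, and
\[
w\,r_{\min}\rho_k\leq w\rho_{k+1}\leq t(v)-t(u).
\]
On the other hand some $z\in F_k$ has the same position as $u$ or $v$. As these points are visible, $h(z)\leq\max\{h(u),h(v)\}$. The result follows since
\[
h(x)-h(z)\leq |F_k|=\rho_k|F|\leq C\big(t(v)-t(u)\big). \qedhere
\]
\end{proof}

Lemma \ref{spike} gives no control over how far a visible point may lie \emph{below} its neighbours. However, of two adjacent points at most one can lie below both of its neighbours, and this is enough.

\begin{lma}\label{path}
Let $K=3+6C$. If $x_1,\ldots,x_n\in V_\theta F$ are listed in strictly increasing order of position and form a set of diameter at most $R$, then
\[
\sum_{j=1}^{n-1}|x_{j+1}-x_j|\leq KR(1+\log n).
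\]
\end{lma}

\begin{proof}
Write $t_j=t(x_j)$ and $h_j=h(x_j)$. The horizontal steps $t_{j+1}-t_j$ add up to at most $R$, so it suffices to show that
\begin{equation}
W:=\sum_{j=1}^{n-1}|h_{j+1}-h_j|\leq 2R+6CR(1+\log n). \label{var}
\end{equation}
If $n\leq3$ then $W\leq 2R$. If $n\geq4$ then, since $\sum_{j=1}^{n-3}(t_{j+3}-t_j)\leq 3R$, there is a $j$ with
\[
t_{j+3}-t_j\leq \frac{3R}{n-3}.
\]
Let $x_m$ be the higher of $x_{j+1}$ and $x_{j+2}$, choosing either in the case of a tie. Then $h_m\geq\min\{h_{m-1},h_{m+1}\}$. So deleting $x_m$ from the list leaves $W$ unchanged if $h_m\leq\max\{h_{m-1},h_{m+1}\}$, and otherwise, by Lemma \ref{spike}, it reduces $W$ by
\[
2\big(h_m-\max\{h_{m-1},h_{m+1}\}\big)\leq 2C(t_{m+1}-t_{m-1})\leq\frac{6CR}{n-3}.
\]
Repeating this until three points remain, we get
\[
W\leq 2R+6CR\Big(\frac{1}{n-3}+\cdots+\frac12+1\Big),
\]
which gives \eqref{var}.
\end{proof}

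It remains to apply Lemma \ref{path} to a separated set of points.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E\subseteq V_\theta F$ with $|E|\leq R$, let $0<\delta\leq R$, and put $A=2KR/\delta$. Suppose that $E$ contains $n\geq2$ points at mutual distances at least $\delta$. By Lemma \ref{path}, $(n-1)\delta\leq KR(1+\log n)$, so
\[
n\leq A(1+\log n).
\]
Since $1+\log n\leq 2\sqrt n$, this gives first $n\leq 4A^2$ and then
\[
n\leq A(1+2\log 2A).
\]
The last bound also holds when $n\leq 1$. The closed discs of radius $\delta$ centred at the points of a maximal $\delta$-separated subset of $E$ cover $E$, so \eqref{cover} holds with $c=2K(1+2\log 4K)$. Hence $\dim_A V_\theta F\leq1$.

Finally, $V_\theta F$ projects onto the non-degenerate interval $t(F)$, so $\dim_H V_\theta F\geq1$. Now \eqref{one} follows from \eqref{dims}.
\end{proof}

Theorem \ref{single} requires just one change, in the proof of Lemma \ref{spike}. If $g\in G$ is the orthogonal part of $S_{i_1}\circ\cdots\circ S_{i_k}$, then $t(F_k)$ is a copy of $\mathrm{proj}_{g^{-1}(\theta)}F$ scaled by $\rho_k$, so each of its components has length at least $w\rho_k$. In place of the interval $t(F_{k+1})$ we use the component of $t(F_{k+1})$ that contains $t(x)$. The rest of the argument is unchanged, and the lower bound holds because $t(F)$ contains an interval of length $w$.

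\section{Examples}

Identify $\mathbb{R}^2$ with $\mathbb{C}$, take a non-real $a$ with $|a|<1$ and $|1-a|<1$, and let
\[
S_1(z)=az,\qquad S_2(z)=a+(1-a)z.
\]
The attractor $F$ contains the non-collinear points $0$, $a$ and $1$. It is connected, being the Hausdorff limit of the polygonal curves from $0$ to $1$ given by $P_0=[0,1]$ and $P_{k+1}=S_1(P_k)\cup S_2(P_k)$. So Corollary \ref{conn} applies for every such $a$; the value $a=\frac12(1+i)$ gives the L\'evy curve. If $|a|^2+|1-a|^2>1$ then comparing areas shows that no open set condition can hold, and if $\arg a$ is an irrational multiple of $\pi$ then $G$ is infinite. When both occur, the system satisfies the hypotheses of neither \cite{FF} nor \cite{JJSW}.

The logarithm in Lemma \ref{path} cannot be removed. Divide the unit square into nine equal squares, discard the middle square of the top row, and let $F$ be the attractor of the eight homotheties onto the others. With $\theta$ pointing upwards, Theorem \ref{single} and the two lemmas apply with $w=1$. If $t\in[0,1]$ has a unique ternary expansion $0.d_1d_2\ldots$, then the visible point above $t$ has height
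\[
1-\sum_{j\,:\,d_j=1}3^{-j}.
\]
Consider the $n=3^k$ visible points above the numbers $0.d_1\ldots d_k111\ldots$. In passing from one to the next, some digit $d_j$ increases by 1 and the digits $d_{j+1},\ldots,d_k$ change from 2 to 0, so the height changes by exactly $3^{-j}$. For each $j\leq k$ this happens $2\cdot3^{j-1}$ times. The path through these points therefore has length at least $2k/3=\frac23\log_3 n$. We do not know whether the logarithm is needed in the covering estimate \eqref{cover}.

\end{document}
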